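\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\disc}{\operatorname{disc}}

\title{Euclidean Forms, ADC Forms and Matrix Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
In what follows $R$ is an integral domain, $K$ is its field of fractions and $\N = \{0,1,2,\ldots\}$. Scalars are identified with scalar matrices.

\section*{Introduction}
\noindent
Suppose $R$ carries a multiplicative norm $|\cdot|: R \to \N$ (see \S 1.1). A quadratic form $q \in R[x_1,\ldots,x_n]$ is \textbf{Euclidean} if each $x \in K^n \setminus R^n$ admits a $y \in R^n$ with $0 < |q(x-y)| < 1$. It is an \textbf{ADC form} if $q(K^n) \cap R = q(R^n)$. Our purpose is to simplify the proof of the following result, which unifies the Aubry-Davenport-Cassels lemma over $\Z$ and the anisotropic case of the Cassels-Pfister theorem over $F[t]$.

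\begin{thm}(Clark \cite[Thm. 8]{Clark})
\label{MAIN}
Over a normed ring, every Euclidean quadratic form is an ADC form.
\end{thm}

\noindent
Clark's proof, like those in \cite{Cassels} and \cite[pp. 46--47]{Serre}, uses a chord. One joins a rational point $x$ of the quadric $q = d$ to a nearby integral point, solves for the second intersection with the quadric, and calculates that its denominator is smaller. The simplest version I know is Dacar's \cite{Dacar}, which organizes the calculation by Vieta's formulas. In each version the new denominator is small only because of a cancellation, and Rost \cite{Rost} remarks that the success of the procedure ``looks like a miracle.''

For $q = x^2$ over $\Z$ there is a proof, going back to Dedekind \cite[\S 4]{Dedekind}, in which nothing has to be solved for. Let $x \in \Q$ with $x^2 \in \Z$. The ideal $I = \{a \in \Z \mid xa \in \Z\}$ satisfies $xI \subset I$. Let $a$ be its least positive element. If $x \notin \Z$ and $y = \lfloor x \rfloor$, then
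\[ a(x-y) = xa - ay \]
is a smaller positive element of $I$, which is absurd.

We show that this argument proves Theorem \ref{MAIN} in full, once denominators are allowed to be matrices. The reason is that every quadratic form is the square of a matrix of linear forms. If $a$ is a least matrix denominator of $x$, then $a^{-1}xa$ is the integral vector we want.

The ingredients are old. The matrices represent the Clifford algebra, and the recursion that builds them is the standard one for matrix factorizations \cite{Knorrer}. Conjugating by a generator of a one-sided ideal is familiar from the quaternionic theory of sums of three squares (Venkov; see \cite{Rehm}), and noncommutative versions of the Cassels-Pfister theorem are given by Tignol \cite{Tignol} and Rost \cite{Rost}. Euclidean algorithms with vector quotients, in quaternion and Clifford orders, are studied in \cite{Sheydvasser} and \cite{DHIL}. I have not seen these ideas used to prove Theorem \ref{MAIN}.

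We construct the matrices in \S 1 and prove Theorem \ref{MAIN} in \S 2.1, quoting no outside results. The rest of the paper is not needed for that proof. In \S\S 2.2--2.3 we compare it with Dacar's and recover his extension to quadratic polynomials. In \S 3 we observe that it applies to a whole lattice as easily as to one vector. This proves Clark's conjecture that Euclidean forms over a Hasse domain have class number one.

\section{Norms and Matrices}

\subsection{Norms}
By a \textbf{norm} on $R$ we mean a multiplicative map $|\cdot|: R \to \N$ which vanishes exactly at $0$. It extends multiplicatively to $K$ by $|a/b| = |a|/|b|$. In \cite{Clark} it is also assumed that only units have norm $1$, that the characteristic is not $2$ and that forms are nondegenerate. As in \cite{Dacar}, these assumptions play no role in Theorem \ref{MAIN}.

\subsection{Quadratic forms as squares}
Let $q$ be any quadratic form in $n$ variables over $R$, and put $N = 2^n$.

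\begin{lemma}
\label{SQUARE}
There is an injective $K$-linear map $A: K^n \to M_N(K)$ with $A(R^n) \subset M_N(R)$ and $A(x)^2 = q(x)$ for all $x \in K^n$.
\end{lemma}
\begin{proof}
Write $q = x_1 \ell_1 + \ldots + x_n \ell_n$ with linear forms $\ell_i$ over $R$, and set
\[ A_0 = (0), \qquad A_i = \begin{pmatrix} A_{i-1} & x_i \\ \ell_i & -A_{i-1} \end{pmatrix}. \]
By induction $A_i^2 = x_1\ell_1 + \ldots + x_i \ell_i$. Take $A = A_n$, which has every $x_i$ among its entries.
\end{proof}

\noindent
From now on we identify $V = K^n$ with its image under $A$, so that $x^2 = q(x)$. Put
\[ \Gamma = \{ a \in \GL_N(K) \mid a^{-1} V a \subset V \}. \]
This set contains $K^{\times}$ and is closed under products.

\begin{lemma}
\label{GAMMA}
If $z \in V$ and $q(z) \neq 0$, then $(\det z)^2 = q(z)^N$ and $z \in \Gamma$.
\end{lemma}
\begin{proof}
From $z^2 = q(z)$ we get the determinant and also $z^{-1} = z/q(z) \in V$. For $v \in V$ the matrix $b = vz + zv = (v+z)^2 - v^2 - z^2$ is a scalar, so
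\begin{equation}
\label{CONJ}
z^{-1} v z = b z^{-1} - v
\end{equation}
lies in $V$.
\end{proof}

\section{Euclidean Forms and ADC Forms}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $q$ be Euclidean, and let $x \in V$ have $q(x) = d \in R$. Consider the right ideal of denominators
\[ I = \{ a \in M_N(R) \mid xa \in M_N(R) \}. \]
Since $x^2 = d$, we have $xI \subset I$. Since $I$ contains a nonzero scalar, we may choose $a \in I \cap \Gamma$ for which the positive integer $|\det a|$ is least. Then $w = a^{-1} x a$ lies in $V$, and $q(w) = w^2 = d$.

If $w \notin R^n$, choose $y \in R^n$ with $0 < |q(w-y)| < 1$, and consider
\[ a(w-y) = xa - ay. \]
The right side lies in $I$. By Lemma \ref{GAMMA}, the left side lies in $\Gamma$ and its determinant has norm less than $|\det a|$. This contradicts the choice of $a$, so $w \in R^n$.
\end{proof}

\noindent
Example 2.1: For $q = x_1^2 + x_2^2$ over $\Z$, the smaller matrices $\left(\begin{smallmatrix} x_1 & x_2 \\ x_2 & -x_1 \end{smallmatrix}\right)$ will do. Let $x = (\frac{3}{5},\frac{4}{5})$. An integer matrix lies in $I$ iff each of its columns $(u,v)$ has $u \equiv 2v \pmod 5$, and then its determinant is divisible by $5$. So $a = \left(\begin{smallmatrix} 2 & 1 \\ 1 & -2 \end{smallmatrix}\right) \in V$ is a least denominator, and $a^{-1} x a$ is the vector $(1,0)$.

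\subsection{Comparison with the chord argument}
Starting from $q(x) = d$ and $tx \in R^n$, the proofs in \cite{Clark} and \cite{Dacar} must do three things:
\begin{enumerate}
\item[(i)] find a formula for a second solution $x'$;
\item[(ii)] show that $t' = t\,q(x-y)$, which a priori lies only in $\frac{1}{t}R$, lies in $R$;
\item[(iii)] deduce from the formula that $t'x' \in R^n$.
\end{enumerate}
In \S 2.1, step (i) is replaced by the fact that conjugation preserves the equation $x^2 = d$. Steps (ii) and (iii) are replaced by the fact that an ideal is closed under subtraction. The scalar denominator of $w$ is never examined.

The price is Lemmas \ref{SQUARE} and \ref{GAMMA}. These are standard identities which hold for every quadratic form and involve neither the norm nor the Euclidean hypothesis. With them included, our proof is about as long as Dacar's; the simplification is that the calculation of denominators has disappeared. The geometry underneath is the classical one, since (\ref{CONJ}) is the negative of the reflection in $z$. What changes is the reason that the descent ends, which is now the same as the reason that a Euclidean domain is principal.

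\subsection{Quadratic polynomials}
Dacar allows terms of lower degree, and the method covers these too.

\begin{thm}(Dacar \cite{Dacar})
Let $q$ be a Euclidean quadratic form over a normed ring $R$, let $\ell$ be a linear form over $R$, and let $c \in R$. If $f = q + \ell + c$ has a zero $x_0 \in K^n$, then it has a zero in $R^n$.
\end{thm}
\begin{proof}
Apply \S 1.2 to the form $Q(v,s) = q(v) + \ell(v)s + cs^2$ on $K^{n+1}$. Put $H = K^n \times \{\pm 1\}$, and let $\Gamma'$ consist of the invertible matrices $a$ with $a^{-1}Ha \subset H$. This set is closed under products and contains $K^{\times}$. By (\ref{CONJ}) it also contains every $(z,0)$ with $q(z) \neq 0$.

The vector $x = (x_0,1)$ has $x^2 = 0$. Define $I$ as in \S 2.1, choose $a \in I \cap \Gamma'$ with $|\det a|$ least, and write $w = a^{-1}xa = (w_0,\epsilon)$ with $\epsilon = \pm 1$. If $w_0 \notin R^n$, take $y = (y_0,\epsilon) \in R^{n+1}$ with $0 < |q(w_0 - y_0)| < 1$. Then $a(w-y) = xa - ay$ contradicts the choice of $a$ as before. So $w_0 \in R^n$, and $f(\epsilon w_0) = Q(w) = 0$.
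\end{proof}

\section{Maximal Lattices and Hasse Domains}

\subsection{Maximal lattices}
In \S 2.1 the choice of $a$ depended only on the ideal $I$. One matrix can therefore serve many vectors at once.

\begin{thm}
\label{LATTICE}
Let $q$ be a Euclidean quadratic form over a normed ring $R$, and let $\Lambda \subset K^n$ be a finitely generated $R$-module with $q(\Lambda) \subset R$. Then some isometry $\sigma$ of $(K^n,q)$ carries $\Lambda$ into $R^n$.
\end{thm}
\begin{proof}
Let $v_1,\ldots,v_r$ generate $\Lambda$, and let $B \subset M_N(K)$ be the unital $R$-algebra they generate. Both $v_i^2$ and $v_iv_j + v_jv_i = q(v_i+v_j) - q(v_i) - q(v_j)$ lie in $R$. Hence $B$ is spanned over $R$ by the $2^r$ products $v_{i_1} \cdots v_{i_k}$ with $k \geq 0$ and $i_1 < \ldots < i_k$. It follows that the right ideal
\[ I = \{ a \in M_N(R) \mid Ba \subset M_N(R) \} \]
contains a nonzero scalar. Also $xI \subset I$ for every $x \in \Lambda$. No other property of the right ideal $I$ was used in \S 2.1. So if $a \in I \cap \Gamma$ has $|\det a|$ least, then $a^{-1}xa \in R^n$ for every $x \in \Lambda$. Take $\sigma(v) = a^{-1}va$.
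\end{proof}

\noindent
In particular, if $\Lambda$ is maximal among the lattices on which $q$ is $R$-valued, then $\Lambda = \sigma^{-1}(R^n)$. Thus all maximal lattices in $(K^n,q)$ are isometric.

\subsection{Class number one}
Now let $R$ be a \textbf{Hasse domain}, i.e., a ring of $S$-integers in a global field $K$. As in \cite{Clark}, we take $K$ of characteristic not $2$ and forms to be nondegenerate. The \textbf{genus} of $q$ consists of the forms over $R$ which are equivalent to $q$ over the completion $R_v$ at each maximal ideal and over $K_v$ at each remaining place. The form $q$ has \textbf{class number one} if all of these are $R$-equivalent to $q$.

Clark conjectured that every anisotropic Euclidean form over a Hasse domain has class number one \cite[Conj. 28]{Clark}. For positive forms over $\Z$ this is \cite[Thm. 6.1]{Clark-Jagy}. Z. He \cite{He} recently proved it over rings of integers of number fields with their canonical norms, allowing nonfree lattices, by adjoining a hyperbolic plane and proving a cancellation theorem. Theorem \ref{LATTICE} gives the conjecture for every Hasse domain and every norm.

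\begin{cor}
A Euclidean quadratic form $q$ over a Hasse domain has class number one.
\end{cor}
\begin{proof}
Let $q'$ lie in the genus of $q$. By the Hasse-Minkowski theorem \cite[66:4]{OMeara}, nondegenerate forms which are equivalent over every completion of $K$ are equivalent over $K$. So $q' = q \circ T_0$ with $T_0 \in \GL_n(K)$. Apply Theorem \ref{LATTICE} to $\Lambda = T_0(R^n)$ and put $T = \sigma T_0$. Then $T \in M_n(R)$ and $q' = q \circ T$, so $\disc q' = (\det T)^2 \disc q$. The two discriminants are nonzero and have equal valuations at every maximal ideal of $R$. Therefore $\det T \in R^{\times}$ and $T \in \GL_n(R)$.
\end{proof}

\end{document}
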